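\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Bes}{\mathcal B}
\newcommand{\Num}{\mathcal N}
\newcommand{\OO}{\mathbb O}
\newcommand{\Eu}{\mathsf E}
\newcommand{\Vu}{\mathsf V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

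\title[Light cones with singular memory]{Light cones for open quantum lattices\\ with ultraviolet singular memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lieb--Robinson bound for quantum spin systems coupled to local Gaussian baths whose memory kernel need not have finite total variation. For stationary baths it suffices that the kernel belong to the Besov space $B^{-1/2}_{1,2}$. No commutation relation between the coupling operators is assumed. As a consequence, the reduced dynamics exists in infinite volume and without ultraviolet cutoff, and it depends continuously on the kernel. The exponent $-1/2$ cannot be lowered. For sub-Ohmic baths at zero temperature, with spectral density $\omega^se^{-\omega/\Omega}$ and the usual counterterm, we obtain a velocity which is bounded in $\Omega$ if $s<1/2$, of order $\log\Omega$ if $s=1/2$, and of order $\Omega^{2s-1}$ if $1/2<s<1$. The last two orders are attained by a spin chain with fluctuating exchange couplings. The previously known bound was of order $\Omega^s$.
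\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lieb and Robinson \cite{LR} showed that a quantum spin system with bounded short-range interactions transmits signals at a finite speed, up to exponentially small errors. Their estimate does not depend on the size of the system. For this reason it underlies much of the rigorous theory of quantum lattices, from the construction of the infinite-volume dynamics to the decay of correlations in gapped ground states; see \cite{NSY} for an account.

A physical spin system also interacts with its surroundings. If the environment has no memory, the spins obey a Lindblad equation, and light cones were obtained by Poulin \cite{Poulin}, Nachtergaele--Vershynina--Zagrebnov \cite{NVZ} and Barthel--Kliesch \cite{BK}. An environment with memory is usually modelled by free Bose fields \cite{Leggett}. The interaction is then unbounded. Unbounded terms acting on single sites can be removed by an interaction picture \cite{NRSS}, but those involving several sites may produce supersonic propagation \cite{EG}. For spins coupled to a harmonic lattice, a bound was proved by J\"unemann et al.\ \cite{JCPBG}.

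The most general result known to us is due to Yu, Rudner and Trivedi \cite{YRT}. They allow the correlation function $K$ of the bath to be the sum of a continuous function and Dirac masses. For independent local baths they bound the velocity up to time $T$ by a multiple of
\begin{equation}\label{TV}
1+\int_{-T}^T|K(t)|\dd t .
\end{equation}
They also construct a model with a non-decaying kernel for which the growth of \eqref{TV} in $T$ is attained.

The behaviour of $K$ at short times raises a different question. Consider the standard family of kernels
\begin{equation}\label{subohmic}
K(t)=\frac{\gamma}{\Gamma(s)}\int_0^\infty\omega^se^{-\omega/\Omega}e^{-i\omega t}\dd\omega,\qquad 0<s<1,\quad\gamma>0 .
\end{equation}
Here \eqref{TV} is of order $\Omega^s$. Hence the bound is lost when the cutoff $\Omega$ is removed, however small $s$ may be. The same happens for classical fractional noise of any Hurst index below $1/2$. This sensitivity of $\int|K|$ to high frequencies was pointed out, in the theory of fault tolerance, by Ng and Preskill \cite{NP}, who discussed coarse graining in time as a possible remedy. Integrals of absolute values also govern the stability estimates for the reduced dynamics in \cite{MSHP,LL,HZPL}.

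Ultraviolet renormalization of spin-boson models has meanwhile been studied for its own sake. Hinrichs--Lampart--Valent\'in Mart\'in \cite{HLV} and Alvarez--Lill--Lonigro--Valent\'in Mart\'in \cite{ALLV} construct renormalized Hamiltonians up to the critical singularity. They assume that the coupling operators commute or are nilpotent, and they do not address estimates uniform in the volume. To our knowledge it has remained open whether a lattice with general local couplings keeps a finite propagation speed when the cutoff is removed and, if it does not, how fast the speed diverges.

\bigskip
\paragraph{\bfseries Baths with singular memory.}
We answer both questions for the family \eqref{subohmic}, as a consequence of a general criterion. In the interaction picture of the bath, our Hamiltonians read
\begin{equation}\label{H}
H(t)=\sum_\alpha H_\alpha(t)+\sum_\alpha L_\alpha\phi_\alpha(t)+\sum_{\alpha,\beta}c_{\alpha\beta}(t)L_\alpha L_\beta .
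\end{equation}
The operators $H_\alpha,L_\alpha$ are local spin observables and the $\phi_\alpha$ are Gaussian fields. The last sum is the counterterm of Caldeira and Leggett \cite{CL}. For independent baths it is an irrelevant scalar whenever $L_\alpha^2=1$, as for Pauli strings or exchange operators. For classical noise it can be taken to be zero.

Roughly speaking, we measure the bath by
\[
\eta(h)=\int\Big|\int_0^hK(u-w)\dd u\Big|\dd w ,
\]
so that the kernel is averaged before its absolute value is taken. Finite total variation corresponds to $\eta(h)=O(h)$. Theorem \ref{thm:cone} gives a velocity which depends only on the integral $\int_0\eta(h)^2h^{-2}\dd h$. For stationary baths this integral is controlled by the norm of $K$ in $B^{-1/2}_{1,2}$, and Theorem \ref{thm:limit} constructs the infinite-volume dynamics for all such kernels. For \eqref{subohmic}, Theorem \ref{thm:sharp} yields the following orders in $\Omega$.
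\[
\begin{array}{l|ccc}
 &0<s<1/2&s=1/2&1/2<s<1\\\hline
\text{bound from \eqref{TV}}&\Omega^s&\Omega^{1/2}&\Omega^s\\
\text{Theorem \ref{thm:sharp}}&1&\log\Omega&\Omega^{2s-1}
\end{array}
\]
Both divergent entries of the last row come with matching lower bounds.

\bigskip
\paragraph{\bfseries Local expansions and their remainders.}
The classical proof differentiates a commutator in time. This is of no use here, since the derivative diverges with the cutoff. We expand the increment over a short interval instead, as Davie \cite{Davie} did for rough differential equations. The remainder is recovered from its additivity defect by a sewing argument \cite{Gub}. It is bounded in terms of the unknown quantity itself and then absorbed. This way of closing an a priori estimate was developed for rough partial differential equations in \cite{BG,DGHT,HH}.

In our expansion the iterated integral of the field is replaced by its mean. This is the modified Euler scheme of Hu--Liu--Nualart \cite{HLN}. Le\'on--Liu--Tindel \cite{LLT} proved that it has weak order almost $4H-1$ for fractional noise of Hurst index $H>1/3$. We show that its defect on an interval of length $h$ has size $\eta(h)^2$ inside correlation functions, uniformly in the volume. The fields are eliminated by Wick's theorem, and the estimate is closed by taking a supremum over a class of correlation functions. In these two points we follow the strategy of \cite{YRT}.

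The value $s=1/2$ corresponds to $H=1/4$, the threshold of Coutin and Qian \cite{CQ} for fractional Brownian motion. At and below it, Hairer \cite{Hairer} showed that suitably rescaled classical equations converge to diffusions along Lie brackets. Our lower bound rests on a counterpart for quantum baths at zero temperature. There the limit is a unitary evolution, with Hamiltonian $-\sum_{\alpha<\beta}[L_\alpha,L_\beta]^2$.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} describes the model and contains the three theorems. The expansion and its remainder estimate are established in Section \ref{sec:analysis}. Section \ref{sec:cone} derives the light cone from them. In Section \ref{sec:stability} we compare different baths and remove the cutoffs. Section \ref{sec:sharp} treats the sub-Ohmic family. Two elementary estimates on kernels are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

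\subsection{Notation}
We equip $\Z^d$ with the maximum distance. Each site carries a finite-dimensional Hilbert space, and $\A_X$ is the algebra of operators on the sites of a finite set $X$. A \emph{contraction} is an operator of norm at most one. The spins occupy a finite set $\Lambda\subset\Z^d$.

The bath lives in the symmetric Fock space over a Hilbert space $\mathfrak h$, whose scalar product is linear in the second variable. We write $a(g),a^*(g)$ for the annihilation and creation operators, $\phi(g)=a(g)+a^*(g)$ for the field, and $\Num$ for the number operator. The partial expectation in the vacuum is denoted by $\E$; it takes values in $\A_\Lambda$. Wick monomials $W=\wick{\phi(g_1)\cdots\phi(g_k)}$ are defined recursively, starting from $W=1$, by
\begin{equation}\label{wickdef}
\wick{\phi(g)W}=a^*(g)W+Wa(g).
\end{equation}
Identities between unbounded operators are understood on $\mathscr D=\bigcap_{\lambda>0}\mathrm{Dom}(e^{\lambda\Num})$, which carries the norms $\|\Psi\|_\lambda=\|e^{\lambda\Num}\Psi\|$. The usual number estimate and $(1+\Num/k)^{k/2}\le e^{\Num}$ give
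\begin{equation}\label{number}
\|\phi(g_1)\cdots\phi(g_k)\Psi\|_\lambda\le(2e^\lambda)^kk^{k/2}\prod_j\|g_j\|\,\|\Psi\|_{\lambda+1}.
\end{equation}

\subsection{Spin systems in a Gaussian bath}
Fix $T>0$. In \eqref{H} the index $\alpha$ runs over a finite set, and $\phi_\alpha(t)=\phi(f_\alpha(t))$ with $f_\alpha:[0,T]\to\mathfrak h$ continuous. The memory kernel is
\[
K_{\alpha\beta}(u,w)=\langle f_\alpha(u),f_\beta(w)\rangle .
\]
Every continuous positive definite kernel has this form. Thus thermal states and classical Gaussian noise are included. Singular kernels will be reached by approximation.

\begin{assumption}[Locality]\label{ass:local}
There are integers $R,Z\ge1$ and nonempty sets $S_\alpha\subset\Lambda$ of diameter at most $R$, with each site lying in $S_\alpha$ for at most $Z$ indices, such that the following holds. The operators $L_\alpha,H_\alpha(t)\in\A_{S_\alpha}$ are self-adjoint and $\|L_\alpha\|\le1$. The matrix $c(t)$ is Hermitian. Both $H_\alpha$ and $c$ are continuous in time. Finally, $K_{\alpha\beta}=0$ and $c_{\alpha\beta}=0$ unless $S_\alpha\cap S_\beta\neq\emptyset$.
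\end{assumption}

We write $\alpha\sim\beta$ if $S_\alpha\cap S_\beta\ne\emptyset$. Bath correlations of any finite range are covered by enlarging the sets $S_\alpha$. A constant is \emph{structural} if it depends only on $d,R,Z$. Unless stated otherwise, $C$ denotes such a constant. We put $q=2(R+1)^d$, so that $|S_\alpha\cup S_\beta|\le q$.

By \eqref{number}, the Dyson series of \eqref{H} converges in $\mathscr D$. It defines a unitary propagator $U(t,r)$ which acts continuously on $\mathscr D$ and is differentiable there in both times. We set
\[
\tau_t(P)=U(0,t)PU(t,0),\qquad\Phi_t(B)=\E\,\tau_t(B)\quad(B\in\A_\Lambda).
\]
Thus $\Phi_t$ is the reduced Heisenberg evolution of the spins. \emph{Switching off} an index $\alpha$ means replacing $L_\alpha$ and $H_\alpha$ by zero.

An interval in place of a time stands for integration. For instance, $f_\alpha(I)=\int_If_\alpha(u)\dd u$ and $K_{\alpha\beta}(I,w)=\langle f_\alpha(I),f_\beta(w)\rangle$. We also define
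\[
V_{\alpha\beta}(I)=\iint_{u,w\in I,\ w<u}K_{\alpha\beta}(u,w)\dd u\dd w+i\int_Ic_{\alpha\beta}(u)\dd u .
\]

\begin{definition}\label{def:modulus}
A nondecreasing function $\eta:(0,\infty)\to[0,\infty)$ is a \emph{modulus} of the model if, for every $\alpha$ and every interval $I\subset[0,T]$,
\begin{equation}\label{modulus}
\int_I\|H_\alpha(u)\|\dd u+\sum_\beta\Big(\int_0^T|K_{\alpha\beta}(I,w)|\dd w+|V_{\alpha\beta}(I)|\Big)\le\eta(|I|).
\end{equation}
\end{definition}

A modulus remains a modulus when indices are switched off.

\subsection{The main results}

\begin{theorem}\label{thm:cone}
There is a structural constant $\varepsilon\in(0,1)$ with the following property. Let Assumption \ref{ass:local} hold, let $\eta$ be a modulus, and let $v>0$ satisfy
\begin{equation}\label{speed}
\int_0^{1/v}\frac{\eta(x)^2}{x^2}\dd x\le\varepsilon^2v .
\end{equation}
Let $X,Y\subset\Lambda$ be nonempty and let $A\in\A_X$, $B\in\A_Y$ be contractions. Let $\tau'$ be the dynamics obtained by switching off any set of indices $\alpha$ with $S_\alpha\cap X\neq\emptyset$. Then, for $t\in[0,T]$, the operator $D=\tau_t(B)A-A\tau_t'(B)$ satisfies
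\[
\|\E D\|\le10|Y|e^{vt-\dist(X,Y)},\qquad\|\E(D^*D)\|\le20|Y|e^{vt-\dist(X,Y)} .
\]
\end{theorem}

If nothing is switched off, this bounds the commutator $[\tau_t(B),A]$ in mean square, for every initial state of the spins. If $A=1$, it bounds the effect of deleting distant interactions.

For the next statement, consider a family $(S_\alpha,L_\alpha,H_\alpha)$ on all of $\Z^d$, defined for $t\ge0$, as in Assumption \ref{ass:local} and with $\|H_\alpha(t)\|\le b$. In the volume $\Lambda$ we keep the indices with $S_\alpha\subset\Lambda$. The baths are now independent, identical and stationary:
\begin{equation}\label{stationary}
K_{\alpha\beta}(u,w)=\delta_{\alpha\beta}K(u-w),\qquad c_{\alpha\beta}=\delta_{\alpha\beta}c,\qquad K(t)=\int_\R e^{-i\omega t}\nu(\mathrm d\omega).
\end{equation}
Fix an even smooth function $\chi_0:\R\to[0,1]$, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $j\ge1$ let $\chi_j(\omega)=\chi_0(2^{-j}\omega)-\chi_0(2^{1-j}\omega)$. Denote by $K_j$ the kernel associated with $\chi_j\nu$. The norm of $\Bes=B^{-1/2}_{1,2}(\R)$ is
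\[
\|K\|_\Bes=\Big(\sum_{j\ge0}2^{-j}\|K_j\|_{L^1(\R)}^2\Big)^{1/2}.
\]
Let $\Bes_+$ consist of the distributions $K\in\Bes$ for which $\nu$ is a positive measure. We call $K\in\Bes_+$ \emph{regular} if $\nu$ is finite. In that case $K$ is continuous, and $\Phi^{\Lambda,K}_t$ denotes the reduced dynamics with the counterterm
\begin{equation}\label{counter}
c=\int_\R\frac{1-\chi_0(\omega)}{\omega}\,\nu(\mathrm d\omega).
\end{equation}

\begin{theorem}\label{thm:limit}
For every $K\in\Bes_+$ there is a unique family $(\Phi^K_t)_{t\ge0}$ of unital completely positive maps on the quasi-local algebra of $\Z^d$ with the following property. If $\Lambda_n\uparrow\Z^d$ and $K^n\to K$ in $\Bes$, with $K^n\in\Bes_+$ regular, then
\[
\Phi_t^{\Lambda_n,K^n}(B)\to\Phi_t^K(B)
\]
in norm for every local $B$, locally uniformly in $t$.

Moreover, let $K,\tilde K\in\Bes_+$ have norm at most $M$, and put $v=C(1+b+M^2)$. For all contractions $A\in\A_X$, $B\in\A_Y$, all $t\ge0$ and all $\ell\ge1$,
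\begin{align}
\|[\Phi_t^K(B),A]\|&\le10|Y|e^{vt-\dist(X,Y)},\label{limitcone}\\
\|\Phi_t^K(B)-\Phi_t^{\tilde K}(B)\|&\le C|Y|\Big(\ell^d(1+vt)\|K-\tilde K\|_\Bes+e^{vt-\ell}\Big).\label{limitstab}
\end{align}
\end{theorem}

Finally, take \eqref{stationary} with the kernel \eqref{subohmic} and the Caldeira--Leggett value $c=\int\omega^{-1}\nu(\mathrm d\omega)=\gamma\Omega^s$. Define
\begin{equation}\label{kappa}
\kappa_\Omega=\begin{cases}
\gamma^{1/(1-s)},&0<s<1/2,\\
\gamma^2\log(2+\Omega/\gamma^2),&s=1/2,\\
\gamma^2\Omega^{2s-1}/(2s-1),&1/2<s<1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:sharp}
\textup{(a)} For these baths, the conclusion of Theorem \ref{thm:cone} holds for all $t\ge0$ with $v=C_s(b+\kappa_\Omega)$, where $C_s$ depends only on $s,d,R,Z$.

\textup{(b)} Fix $s\in[1/2,1)$ and $\gamma>0$. Consider spins $1/2$ on $\{-n,\dots,n\}$, with $H_\alpha=0$ and with $L_\alpha$ the operator exchanging the spins at $\alpha$ and $\alpha+1$. Suppose that $C_0>0$ and $v_\Omega\ge0$ are such that
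\[
\|[\Phi_t(B),A]\|\le C_0e^{v_\Omega t-|x-y|}
\]
for all $n$, all $\Omega\ge1$, all $t\ge0$ and all contractions $A\in\A_{\{x\}}$, $B\in\A_{\{y\}}$. Then
\[
\liminf_{\Omega\to\infty}v_\Omega/\kappa_\Omega\ge4 .
\]
\end{theorem}

\begin{remark}[Integrable kernels]
Suppose that $c=0$, $\|H_\alpha\|\le b$ and $\sup_{\alpha,u}\sum_\beta\int_0^T|K_{\alpha\beta}(u,w)|\dd w\le m$. Then $\eta(h)=(b+2m)h$ is a modulus, and \eqref{speed} holds with $v=(b+2m)/\varepsilon$. This is the order obtained in \cite{YRT}. That paper also treats time-dependent $L_\alpha$, later starting times, and baths in which excitations propagate. We do not discuss these extensions.
\end{remark}

\begin{remark}[Examples]
Finite measures, and in particular white noise and delayed feedback kernels, belong to $\Bes$. For $\nu=\omega_+^s\dd\omega$ or $\nu=|\omega|^s\dd\omega$ with $0<s<1$, the function $K_0$ is integrable and $\|K_j\|_{L^1}=\mathrm{const}\cdot2^{js}$ for $j\ge1$. These kernels are not measures, and they belong to $\Bes$ exactly when $s<1/2$. The second one describes fractional noise of Hurst index $(1-s)/2$, and for it the counterterm of every symmetric approximation vanishes. By Theorem \ref{thm:sharp}(b), no Besov norm $B^{-\sigma}_{1,p}$ with $\sigma>1/2$ controls the velocity, and neither does that of $B^{-1/2}_{1,\infty}$.
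\end{remark}

\begin{remark}[Positive temperature]
At temperature $\Theta$, the kernel \eqref{subohmic} acquires the additional term $2\gamma s\,\mathrm{Re}\sum_{n\ge1}(\Omega^{-1}+n\Theta^{-1}+it)^{-1-s}$, which is bounded by $C_s\gamma\Theta|t|^{-s}$. This adds $C_s\gamma\Theta T^{1-s}$ to the velocity on $[0,T]$ and leaves the dependence on $\Omega$ unchanged. The growth in $T$ comes from low frequencies. It is absent for the thermal spectrum $\nu=\omega(1+\omega^2)^{(s-1)/2}(1-e^{-\omega/\Theta})^{-1}\dd\omega$, to which Theorem \ref{thm:limit} applies when $s<1/2$.
\end{remark}

\section{Analysis of short-time increments}\label{sec:analysis}

In this section $U'$ denotes the propagator of a model in which some indices are switched off, and $L'_\alpha$ are its coupling operators.

\subsection{Elimination of the fields}
A \emph{contour product} is an expression
\[
\OO=O_0U_1(t_0,t_1)O_1U_2(t_1,t_2)\cdots U_n(t_{n-1},t_n)O_n,\qquad O_j\in\A_\Lambda,\quad U_j\in\{U,U'\}.
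\]
Its contour is the concatenation, from left to right, of the segments joining $t_{j-1}$ to $t_j$. A point $z$ of the $j$th segment has a time $t(z)$ and a sign $\sgn z=\sgn(t_{j-1}-t_j)$. To \emph{insert} an operator $P$ at $z$ is to replace the $j$th propagator by $U_j(t_{j-1},t(z))PU_j(t(z),t_j)$. Integration over the contour is with respect to length. The contour has \emph{multiplicity at most $p$} if almost every time is covered at most $p$ times.

The following form of Wick's theorem is standard. We include the proof because the signs matter later.

\begin{lemma}\label{lem:wick}
Let $W=\wick{\phi(g_1)\cdots\phi(g_k)}$ with $g_j=f_{\alpha_j}(J_j)$, and let $\OO[W]$ be obtained by inserting $W$ at a point $z_0$. Then
\begin{equation}\label{wick}
\E\,\OO[W]=\sum_{\beta_1,\dots,\beta_k}\int\prod_{j=1}^kG_{j\beta_j}(z_j)\;\E\,\OO[\beta_1,z_1;\dots;\beta_k,z_k]\dd z_1\cdots\mathrm dz_k .
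\end{equation}
On the right, $L_{\beta_j}$ is inserted at $z_j$, or $L'_{\beta_j}$ if the segment carries $U'$, and
\[
G_{j\beta}(z)=-i\sgn z\times\begin{cases}
K_{\alpha_j\beta}(J_j,t(z)),&z\text{ to the right of }z_0,\\
\overline{K_{\alpha_j\beta}(J_j,t(z))},&z\text{ to the left of }z_0.
\end{cases}
\]
In particular, if the multiplicity is at most $p$, then
\begin{equation}\label{wickbound}
\|\E\,\OO[W]\|\le p^k\prod_{j=0}^n\|O_j\|\prod_{j=1}^k\eta(|J_j|).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $U(t,w)a(g)U(w,r)$ and $U(t,w)a^*(g)U(w,r)$ in $w$. For either order of $r$ and $t$ this gives
\begin{align*}
[a(g),U(t,r)]&=-i\sum_\beta\int_r^t\langle g,f_\beta(w)\rangle\,U(t,w)L_\beta U(w,r)\dd w,\\
[U(t,r),a^*(g)]&=-i\sum_\beta\int_r^t\langle f_\beta(w),g\rangle\,U(t,w)L_\beta U(w,r)\dd w .
\end{align*}
Split off $\phi(g_1)$ by \eqref{wickdef}. Commute $a(g_1)$ to the right end and $a^*(g_1)$ to the left end, where they vanish against the vacuum. The commutators produce the integral over $z_1$. The new insertion does not change the contour, so \eqref{wick} follows by induction. The bound \eqref{wickbound} follows from unitarity and \eqref{modulus}.
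\end{proof}

\subsection{The local expansion}
We work in the algebra spanned by the products $BW$, where $B\in\A_\Lambda$ and $W$ is a Wick monomial. For an interval $J$, define
\begin{equation}\label{euler}
\Eu_JP=i\sum_\alpha[L_\alpha\phi(f_\alpha(J)),P]+\Vu_JP,\qquad\Vu_J=\sum_{\alpha,\beta}\Vu_J^{\alpha\beta}.
\end{equation}
Here $\Vu_J^{\alpha\beta}$ acts only on the spin factor of $P$, by
\[
\Vu_J^{\alpha\beta}B=V_{\alpha\beta}(J)[L_\alpha,B]L_\beta-\overline{V_{\alpha\beta}(J)}\,L_\beta[L_\alpha,B]+i\delta_{\alpha\beta}\int_J[H_\alpha(u),B]\dd u .
\]
Let $W=\wick{\phi(g_1)\cdots\phi(g_k)}$, and let $W^{(j)}$ be the same monomial with the $j$th factor omitted. The commutation relations give
\[
\phi(f)W=\wick{\phi(f)W}+\sum_j\langle f,g_j\rangle W^{(j)},\qquad W\phi(f)=\wick{\phi(f)W}+\sum_j\langle g_j,f\rangle W^{(j)} .
\]
Hence $\Eu_J(BW)$ is the sum of the results of three kinds of \emph{steps on $J$}:
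\begin{align*}
&\text{creation with index }\alpha:&&i[L_\alpha,B]\,\wick{\phi(f_\alpha(J))W},\\
&\text{annihilation of }g_j\text{ with index }\alpha:&&i\big(\langle f_\alpha(J),g_j\rangle L_\alpha B-\langle g_j,f_\alpha(J)\rangle BL_\alpha\big)W^{(j)},\\
&\text{neutral step with indices }\alpha,\beta:&&(\Vu_J^{\alpha\beta}B)W .
\end{align*}

Denote by $J^-$ and $J^+$ the earlier and the later half of $J$. The additivity defect of the expansion is
\[
\Delta_J=(1+\Eu_{J^-})(1+\Eu_{J^+})-(1+\Eu_J).
\]
The next lemma shows that its only contribution of first order in $K$ which involves both halves cancels.

\begin{lemma}\label{lem:defect}
The element $\Delta_J(BW)$ is the sum of the results of a step on $J^+$ followed by a step on $J^-$, omitting the cases in which the second step annihilates the field created by the first.
\end{lemma}

\begin{proof}
All coefficients in \eqref{euler} are additive in $J$, except that
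\[
V_{\alpha\beta}(J)-V_{\alpha\beta}(J^-)-V_{\alpha\beta}(J^+)=K_{\alpha\beta}(J^+,J^-).
\]
Therefore $\Eu_{J^-}\Eu_{J^+}(BW)-\Delta_J(BW)$ equals
\[
\sum_{\alpha,\beta}\Big(K_{\alpha\beta}(J^+,J^-)[L_\alpha,B]L_\beta-\overline{K_{\alpha\beta}(J^+,J^-)}\,L_\beta[L_\alpha,B]\Big)W .
\]
The summand is exactly the result of a creation on $J^+$ with index $\alpha$, followed by the annihilation of the new field on $J^-$ with index $\beta$.
\end{proof}

Suppose that $m$ steps are applied to $B\in\A_Y$, where $|Y|\le q$. Their \emph{pattern} records the kinds, the indices, and for each annihilation the creation which it undoes. It does not record the intervals. Let $Y_j$ be the union of $Y$ and the sets $S_\alpha$ for all indices of the first $j$ steps. By Assumption \ref{ass:local}, the result vanishes unless for every $j$ the following holds: the first index $\alpha$ of step $j$ satisfies $S_\alpha\cap Y_{j-1}\ne\emptyset$; in a neutral step $\beta\sim\alpha$; in an annihilation $\alpha\sim\alpha'$, where $\alpha'$ is the index of the corresponding creation. We only consider patterns with these properties. For them,
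\begin{equation}\label{support}
|Y_m|\le q(m+1),\qquad Y_m\subset\{y:\dist(y,Y)\le2Rm\}.
\end{equation}
At each step there are at most $Cm$ choices. Indeed, for an annihilation one chooses the creation first and then one of at most $C$ indices. Consequently
\begin{equation}\label{count}
\text{there are at most $(Cm)^m$ patterns with $m$ steps.}
\end{equation}

A pattern together with a choice of intervals is a \emph{term} $\xi$. We denote its number of steps by $m_\xi$ and its result by $B_\xi W_\xi$. If the fields left in $W_\xi$ were created on $J_1,\dots,J_k$, the \emph{weight} of $\xi$ is
\[
|\xi|=\|B_\xi\|\prod_{j=1}^k\eta(|J_j|).
\]

\subsection{Remainder estimates}
Put
\[
\rho(h)=h\int_0^h\frac{\eta(x)^2}{x^2}\dd x,\qquad\mu=12e^{3R}.
\]
Assume \eqref{speed} and let $h\le1/(2v)$. Since $\eta$ is nondecreasing,
\begin{equation}\label{rho}
\sum_{n\ge0}2^n\eta(2^{-n-1}h)^2\le\rho(h)\le\varepsilon^2vh,\qquad\eta(h)^2\le\rho(2h)\le2\varepsilon^2vh .
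\end{equation}

\begin{proposition}[Expansion of the remainder]\label{pro:remainder}
There are structural constants $\varepsilon_1\in(0,1)$ and $C$ such that the following holds whenever \eqref{speed} is satisfied with $\varepsilon\le\varepsilon_1$. Let $I=[r,t]\subset[0,T]$ have length $h\le1/(2v)$, and let $B\in\A_Y$ be a contraction with $|Y|\le q$. Then
\begin{equation}\label{series}
\tau_t(B)=\tau_r(B)+\tau_r(\Eu_IB)+\sum_\xi\tau_{u_\xi}(B_\xi W_\xi),\qquad\sum_\xi\mu^{m_\xi}|\xi|\le C\rho(h).
\end{equation}
The countable family of terms and the times $u_\xi\in I$ do not depend on the operators $L_\alpha,H_\alpha$. The series converges on $\mathscr D$ along a sequence of finite subfamilies which exhausts it.
\end{proposition}

\begin{proof}
\textit{Step 1: bisection.} For an interval $J$ let $\mathsf R_J(P)=\tau_{\sup J}(P)-\tau_{\inf J}(P+\Eu_JP)$. Let $\mathcal I_n$ be the set of the $2^n$ dyadic subintervals of $I$ of generation $n$. Define recursively
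\[
P_I=B,\qquad P_{J^+}=P_J,\qquad P_{J^-}=(1+\Eu_{J^+})P_J .
\]
From the definitions,
\[
\mathsf R_J(P_J)=\mathsf R_{J^+}(P_{J^+})+\mathsf R_{J^-}(P_{J^-})+\tau_{\inf J}(\Delta_JP_J).
\]
Iterating this identity, we get for every $N$
\begin{equation}\label{bisection}
\mathsf R_I(B)=\sum_{n<N}\sum_{J\in\mathcal I_n}\tau_{\inf J}(\Delta_JP_J)+\sum_{J\in\mathcal I_N}\mathsf R_J(P_J).
\end{equation}
The intervals used in the construction of $P_J$ form a family $\mathcal F_J$. They do not overlap, and there is at most one of each generation $n\ge1$. Expanding the product,
\begin{equation}\label{PJ}
P_J=\sum_{k\ge0}\ \sum_{\substack{J_1,\dots,J_k\in\mathcal F_J\\|J_1|>\dots>|J_k|}}\Eu_{J_k}\cdots\Eu_{J_1}B .
\end{equation}

\textit{Step 2: the last sum in \eqref{bisection} tends to zero.} In this step only, constants may depend on the whole model, including $\Lambda$ and $\sup\|f_\alpha\|$. By \eqref{euler}, a summand of \eqref{PJ} is a sum of at most $C^k$ products of a spin operator with at most $k$ fields. In each of them, the norms of the spin operator and of the test functions have product at most $C^k\prod_j|J_j|$. The sum of $\prod_j|J_j|$ over the choices in \eqref{PJ} is at most $h^k/k!$. Thus \eqref{number} gives
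\[
\|P_J\Psi\|_\lambda\le\sum_{k\ge0}\frac{C_\lambda^kk^{k/2}}{k!}\|\Psi\|_{\lambda+1}\le C'_\lambda\|\Psi\|_{\lambda+1},
\]
uniformly in $J$. Since $c$ is Hermitian, $\Eu_JP=i\int_J[H(u),P]\dd u+\Vu_J^0P$, where $\Vu^0_J$ is the part of $\Vu_J$ containing the double integral of $K$. It has norm $O(|J|^2)$ on $\A_\Lambda$. Using the Heisenberg equation twice,
\[
\mathsf R_J(P)=-\iint_{u,w\in J,\ w<u}\tau_w\big([H(w),[H(u),P]]\big)\dd u\dd w-\tau_{\inf J}(\Vu^0_JP).
\]
Hence $\|\mathsf R_J(P_J)\Psi\|_\lambda=O(|J|^2)$ for $\Psi\in\mathscr D$, uniformly in $J$. The sum over $\mathcal I_N$ is $O(2^{-N})$.

\textit{Step 3: the weight of one defect.} Fix $J\in\mathcal I_n$ and write $\eta_n=\eta(2^{-n-1}h)$. We expand $\Delta_JP_J$ into terms by \eqref{PJ} and Lemma \ref{lem:defect}, and claim that
\begin{equation}\label{onedefect}
\sum_{\xi\text{ in }\Delta_JP_J}\mu^{m_\xi}|\xi|\le C\eta_n^2 .
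\end{equation}
Each term has $k+2$ steps, performed on $J_1,\dots,J_k,J^+,J^-$. Its weight is at most $4^{k+2}$ times the product of the following factors:
\begin{itemize}
\item $\eta(|J'|)$ for each neutral step on an interval $J'$, and for each creation on $J'$ which is not undone;
\item $|K_{\alpha\beta}(J',J'')|$ for each annihilation on $J'$ with index $\alpha$ of a field created on $J''$ with index $\beta$.
\end{itemize}
We fix the pattern and sum over $J_1,\dots,J_k$.

By Lemma \ref{lem:defect}, the last two steps are not paired with each other. If one of them is not an annihilation, it contributes the factor $\eta_n$. If it is an annihilation, it undoes one of the first $k$ steps, which we call \emph{marked}. We let the interval of a marked step run freely over $\mathcal F_J$. These intervals do not overlap, so \eqref{modulus} gives
\[
\sum_{J''\in\mathcal F_J}|K_{\alpha\beta}(J^\pm,J'')|\le\int_0^T|K_{\alpha\beta}(J^\pm,w)|\dd w\le\eta_n .
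\]
In every case, the last two steps and the marked steps together contribute at most $\eta_n^2$.

Let $l$ be the number of the remaining steps, so that $k-2\le l\le k$. We have $\eta\le1$ on $(0,h]$ by \eqref{rho}. Moreover, \eqref{modulus} and the Hermitian symmetry of $K$ give
\[
|K_{\alpha\beta}(J',J'')|\le\min\big(\eta(|J'|),\eta(|J''|)\big)\le\eta(|J'|)^{1/2}\eta(|J''|)^{1/2}.
\]
So each remaining step contributes at most $\eta(|J'|)^{1/2}$, where $J'$ is its interval. Their intervals are strictly ordered by length. The sum over them is therefore at most $\sigma^l/l!$, where by \eqref{rho}
\[
\sigma=\sum_{j\ge1}\eta(2^{-j}h)^{1/2}\le\sqrt\varepsilon\sum_{j\ge1}2^{-j/4}\le6\sqrt\varepsilon .
\]
We now sum over patterns with the help of \eqref{count}. The left side of \eqref{onedefect} is at most
\[
3\eta_n^2\sum_{l\ge0}\big(C\mu(l+4)\big)^{l+4}\frac{(6\sqrt{\varepsilon_1})^l}{l!}.
\]
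The series converges if $\varepsilon_1$ is a sufficiently small structural constant. This proves \eqref{onedefect}.

Finally, we sum \eqref{onedefect} over $J\in\mathcal I_n$ and $n\ge0$. The first inequality in \eqref{rho} gives \eqref{series}.
\end{proof}

Note that $\Eu_IB$ is itself a sum of at most $C$ terms with one step. Their total weight is at most $C\eta(h)$.

\begin{corollary}\label{cor:regularity}
In the setting of Proposition \ref{pro:remainder}, let $M_1,M_2$ be products of altogether at most two operators of the form $\tau_u(O)$, where $u\in[0,T]$ and $O\in\A_\Lambda$ is a contraction. Then
\begin{align}
\|\E\,M_1\big(\tau_t(B)-\tau_r(B)-\tau_r(\Eu_IB)\big)M_2\|&\le Cvh,\label{weak1}\\
\|\E\,M_1\big(\tau_t(B)-\tau_r(B)\big)M_2\|&\le C(\eta(h)+vh)\le C\sqrt{vh}.\label{weak2}
\end{align}
The bound by $C\sqrt{vh}$ holds without restriction on $h$.
\end{corollary}

\begin{proof}
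A product of three Heisenberg operators is a contour product with four segments. Apply \eqref{wickbound} with $p=4$ to each term of \eqref{series} and use \eqref{rho}. For $h>1/(2v)$, the left side of \eqref{weak2} is at most $2$.
\end{proof}

\section{The light cone}\label{sec:cone}

We fix $X$, $A$ and $\tau'$ as in Theorem \ref{thm:cone}, and write $D_t(P)=\tau_t(P)A-A\tau'_t(P)$.

\subsection{A family of seminorms}
Consider the following contour product, which is equal to $A$:
\begin{equation}\label{word}
U'(0,T)\,U'(T,0)\,U(0,T)\,U(T,0)\;A\;U'(0,T)\,U'(T,0).
\end{equation}
For $t\in[0,T]$, the \emph{inner arc at level $t$} consists of the points of the fourth and fifth segments whose time is smaller than $t$. Insert finitely many contractions from $\A_\Lambda$ into \eqref{word}, none of them on this arc. Several insertions at the same point are allowed. The result has the form $MAM'$, and we call the pair $(M,M')$ \emph{$t$-admissible}. Define
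\[
p_t(B)=\sup\big\{\|\E\,MD_t(B)M'\|:(M,M')\text{ is $t$-admissible}\big\}\le2\|B\| .
\]
Three properties follow from the definition. A $t$-admissible pair is $u$-admissible for $u\le t$. The products $M\tau_t(P)AM'$ and $MA\tau'_t(P)M'$ arise by inserting $P$ at the left and at the right end of the inner arc. In particular, $(M\tau_t(O),\tau'_t(O')M')$ is again $t$-admissible if $O,O'$ are contractions.

\begin{lemma}\label{lem:sites}
Let $p_t(y)$ be the supremum of $p_t(B)$ over contractions $B\in\A_{\{y\}}$. Then
\[
p_t(B)\le2\|B\|\sum_{y\in Y}p_t(y),\qquad B\in\A_Y .
\]
\end{lemma}

\begin{proof}
We use the usual averaging over unitaries. Let $\mathsf u=\bigotimes_{y\in Y}\mathsf u_y$ be a product of unitaries. The Leibniz rule $D_t(B_1B_2)=\tau_t(B_1)D_t(B_2)+D_t(B_1)\tau_t'(B_2)$ gives $p_t(\mathsf u)\le\sum_yp_t(y)$. With the product Haar measure, put
\[
\bar A=\int\tau_t(\mathsf u^*)A\tau_t'(\mathsf u)\dd\mathsf u,\qquad\text{so that}\qquad A-\bar A=\int\tau_t(\mathsf u^*)D_t(\mathsf u)\dd\mathsf u .
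\]
By invariance, $\tau_t(B)\bar A=\bar A\tau'_t(B)$ if $B$ is a product of unitaries, and hence for all $B\in\A_Y$. Thus $D_t(B)=\tau_t(B)(A-\bar A)-(A-\bar A)\tau'_t(B)$, and the claim follows.
\end{proof}

The next lemma shows that eliminating the fields does not destroy the commutator structure.

\begin{lemma}\label{lem:closure}
Let $(M,M')$ be $u$-admissible, let $B\in\A_\Lambda$, and let $W$ be as in Lemma \ref{lem:wick}. Let $\mathcal S$ be the set of indices $\beta$ such that $\beta\sim\alpha_j$ for some $j$. Assume that $L_\beta=L'_\beta$ for $\beta\in\mathcal S$. Then
\[
\|\E\,MD_u(BW)M'\|\le6^k\prod_{j=1}^k\eta(|J_j|)\Big(p_u(B)+k\|B\|\sup_{w\le u}\max_{\beta\in\mathcal S}p_w(L_\beta)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\|B\|=1$. Apply \eqref{wick} to $M\tau_u(BW)AM'$ and to $MA\tau'_u(BW)M'$. Both have the contour of \eqref{word}, whose multiplicity is six. Only indices from $\mathcal S$ contribute.

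Consider first the configurations in which no $z_j$ lies on the inner arc at level $u$. Every point outside this arc lies on the same side of $W$ in both products. The kernels $G$ therefore agree. The difference of the two integrands is $\prod_jG_{j\beta_j}(z_j)\,\E\,\tilde MD_u(B)\tilde M'$ with a $u$-admissible pair $(\tilde M,\tilde M')$. These configurations contribute at most $6^kp_u(B)\prod_j\eta(|J_j|)$.

For the other configurations we treat the two products separately. Among the points on the inner arc, let $z_j$ be the one with the smallest time $w$. It is unique outside a null set. Keep $w$, all indices and all other points fixed, and add the two configurations in which $z_j$ lies on the fourth and on the fifth segment. The whole inner arc is on one side of $W$, and these two segments have opposite signs. The two values of $G_{j\beta_j}(z_j)$ are thus opposite. Up to the product of the kernels, the sum is
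\[
\E\,\tilde M\big(\tau_w(L_{\beta_j})A-A\tau'_w(L_{\beta_j})\big)\tilde M'=\E\,\tilde MD_w(L_{\beta_j})\tilde M' .
\]
Here $(\tilde M,\tilde M')$ contains $B$ and all other insertions, and it is $w$-admissible. Integrate, and sum over $j$ and over the two products. The total is at most $2k6^{k-1}\prod_j\eta(|J_j|)$ times the supremum in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}
Write $d_x=\dist(x,X)$ and define the finite nondecreasing function
\[
\mathcal G(t)=1+\sup_{u\le t}\max_{x\in\Lambda}e^{d_x}p_u(x).
\]
Since $D_0(B)=[B,A]$, we have $\mathcal G(0)\le3$.

Assume \eqref{speed} with $\varepsilon\le\varepsilon_1$, and let $0<t-r\le1/(2v)$. Fix a contraction $B\in\A_{\{x\}}$ and a $t$-admissible pair $(M,M')$. We apply Proposition \ref{pro:remainder} to both dynamics. We include the terms of $\Eu_IB$ in the series, with $u_\xi=r$. Marking the second dynamics by primes, we obtain
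\begin{equation}\label{difference}
\E\,MD_t(B)M'=\E\,MD_r(B)M'+\sum_\xi\mathcal T_\xi,
\end{equation}
where $\mathcal T_\xi=\E\,M\big(\tau_{u_\xi}(B_\xi W_\xi)A-A\tau'_{u_\xi}(B'_\xi W_\xi)\big)M'$. By \eqref{series} and \eqref{rho},
\begin{equation}\label{total}
\sum_\xi\mu^{m_\xi}(|\xi|+|\xi|')\le C\varepsilon .
\end{equation}
Let $\xi$ be a term with $m$ steps. There are two cases.

\textit{Case 1: $3Rm<d_x$.} By \eqref{support}, the sets $S_\alpha$ of all indices of $\xi$, and of all their neighbours for $\sim$, lie within distance $3Rm$ of $x$. None of them meets $X$. Hence $B_\xi=B'_\xi$, and Lemma \ref{lem:closure} applies. Every site $y$ of these sets satisfies $p_w(y)\le e^{3Rm-d_x}\mathcal G(t)$ for $w\le t$. Using Lemma \ref{lem:sites} for $B_\xi$ and for the $L_\beta$, we find
\[
\|\mathcal T_\xi\|\le Cm\,6^me^{3Rm-d_x}|\xi|\,\mathcal G(t)\le C\mu^m|\xi|\,e^{-d_x}\mathcal G(t).
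\]

\textit{Case 2: $3Rm\ge d_x$.} We estimate the two products separately by \eqref{wickbound}:
\[
\|\mathcal T_\xi\|\le6^m(|\xi|+|\xi|')\le\mu^m(|\xi|+|\xi|')\,e^{-d_x}\mathcal G(t).
\]

Inserting these bounds and \eqref{total} in \eqref{difference} gives $e^{d_x}p_t(x)\le e^{d_x}p_r(x)+C\varepsilon\mathcal G(t)$. The same argument applies with any time of $[r,t]$ in place of $t$. Therefore
\[
\mathcal G(t)\le\mathcal G(r)+C\varepsilon\,\mathcal G(t).
\]
We now fix $\varepsilon\le\varepsilon_1$ so that $C\varepsilon\le1-e^{-1/2}$. Then $\mathcal G(t)\le e^{1/2}\mathcal G(r)$. After $\lceil2vt\rceil$ steps we get $\mathcal G(t)\le3e^{1/2}e^{vt}\le5e^{vt}$. By Lemma \ref{lem:sites}, every contraction $B\in\A_Y$ satisfies
\[
p_t(B)\le10|Y|e^{vt-\dist(X,Y)} .
\]
The choice $M=M'=1$ gives the first estimate of the theorem. For the second, write $D^*=A^*\tau_t(B^*)-\tau'_t(B^*)A^*$. Each of the two products is obtained by insertions on the first three segments of \eqref{word}. Hence $\|\E(D^*D)\|\le2p_t(B)$.\hfill$\square$

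\section{Stability and removal of the cutoffs}\label{sec:stability}

\subsection{Comparison of two baths}

\begin{proposition}\label{pro:stability}
Consider two models satisfying Assumption \ref{ass:local} with the same $S_\alpha,L_\alpha,H_\alpha$, and with baths $(K,c)$ and $(\tilde K,\tilde c)$. Let $\eta$ be a modulus of both, and let $v$ satisfy \eqref{speed}. Let $\zeta$ be nondecreasing and satisfy \eqref{modulus} with $H_\alpha,K,V$ replaced by $0,\tilde K-K,\tilde V-V$. Put
\[
\delta=\frac1v\int_0^{1/v}\frac{\zeta(x)(\eta(x)+vx)}{x^2}\dd x .
\]
Then, for every contraction $B\in\A_Y$, every $t\in[0,T]$ and every $\ell\ge1$,
\[
\|\Phi_t(B)-\tilde\Phi_t(B)\|\le C|Y|\big(\ell^d(1+vt)\delta+e^{vt-\ell}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $B=B^*$. In both models, switch off all indices for which $S_\alpha$ meets $\{x:\dist(x,Y)\ge\ell\}$. By Theorem \ref{thm:cone}, this costs at most $20|Y|e^{vt-\ell}$. At most $C|Y|\ell^d$ indices remain.

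For $\lambda\in[0,1]$, consider the bath $\sqrt{1-\lambda}\,f_\alpha\oplus\sqrt\lambda\,\tilde f_\alpha$ with the counterterm $(1-\lambda)c+\lambda\tilde c$. Its kernel is $(1-\lambda)K+\lambda\tilde K$, and $\eta$ is a modulus for it. Denote its dynamics by $\tau^\lambda$ and put
\[
F_{\alpha\beta}(u,w)=\E\big([\tau^\lambda_u(L_\alpha),\tau^\lambda_t(B)]\,\tau^\lambda_w(L_\beta)\big).
\]
Let $\mathsf m_{\alpha\beta}$ be the measure on $\{0\le w\le u<t\}$ which is the sum of $(\tilde K-K)_{\alpha\beta}(u,w)\dd u\dd w$ and of the measure $i(\tilde c-c)_{\alpha\beta}(u)\dd u$ on the diagonal. Then
\begin{equation}\label{derivative}
\partial_\lambda\E\,\tau_t^\lambda(B)=\sum_{\alpha,\beta}\int F_{\alpha\beta}\dd\mathsf m_{\alpha\beta}+\text{adjoint}.
\end{equation}
To see this, expand both propagators in their Dyson series and apply Wick's theorem. The resulting sum over pairings converges absolutely, locally uniformly in $\lambda\in\mathbb C$. Differentiation singles out either one pair, at times $w<u$, or one counterterm, and the rest of the series is resummed. If $w$ lies in $U(t,0)$, the two possible positions of $u$ give $(\tilde K-K)_{\alpha\beta}(u,w)F_{\alpha\beta}(u,w)$. If $w$ lies in $U(0,t)$, they give the adjoint. The counterterm gives $i\sum(\tilde c-c)_{\alpha\beta}(u)\E[\tau^\lambda_u(L_\alpha L_\beta),\tau^\lambda_t(B)]$, which is the diagonal part of \eqref{derivative}.

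Let $h_n=2^{-n-1}/v$. Let $F^n_{\alpha\beta}$ be obtained from $F_{\alpha\beta}$ by rounding both arguments down to multiples of $h_n$, and let $F^{-1}_{\alpha\beta}=0$. By \eqref{weak2}, and by $vh_0=1/2$ in the case $n=0$,
\[
\|F^n_{\alpha\beta}-F^{n-1}_{\alpha\beta}\|_\infty\le C(\eta(h_n)+vh_n),\qquad n\ge0 ,
\]
and $F^n_{\alpha\beta}\to F_{\alpha\beta}$ uniformly. The grid of mesh $h_n$ cuts $[0,t)$ into at most $2^n\lceil2vt\rceil$ intervals. The function $F^n_{\alpha\beta}-F^{n-1}_{\alpha\beta}$ is constant on the corresponding rectangles $I\times J$ and on the triangles along the diagonal. Their masses are $(\tilde K-K)_{\alpha\beta}(I,J)$ and $(\tilde V-V)_{\alpha\beta}(I)$. For fixed $\alpha$ and $I$, the absolute values of these masses sum over $\beta$ and $J$ to at most $\zeta(h_n)$. Hence, for every $\alpha$,
\[
\sum_\beta\Big\|\int F_{\alpha\beta}\dd\mathsf m_{\alpha\beta}\Big\|\le C(1+vt)\sum_{n\ge0}2^n\zeta(h_n)(\eta(h_n)+vh_n)\le C(1+vt)\delta .
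\]
It remains to sum over $\alpha$ and to integrate \eqref{derivative} in $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
First let $K,\tilde K$ be regular, with norms at most $M+1$. We use the functions $\eta_K$ of Lemma \ref{lem:besov}. The function $\eta(h)=bh+\eta_K(h)+\eta_{\tilde K}(h)$ is a modulus of both models, for every $T$ and every $\Lambda$. For $v\ge1$,
\[
\int_0^{1/v}\frac{\eta(x)^2}{x^2}\dd x\le C\Big(\frac{b^2}v+(M+1)^2\Big).
\]
So \eqref{speed} holds with $v=C(1+b+M^2)$. In Proposition \ref{pro:stability} we can take $\zeta=\eta_{\tilde K-K}$. The Cauchy--Schwarz inequality gives $\delta\le C\|K-\tilde K\|_\Bes$. This proves \eqref{limitcone} and \eqref{limitstab} in every finite volume, for regular kernels.

If $Y\subset\Lambda\subsetneq\Lambda'$, then Theorem \ref{thm:cone} with $X=\Lambda'\setminus\Lambda$ and $A=1$ gives
\[
\|\Phi_t^{\Lambda',K}(B)-\Phi_t^{\Lambda,K}(B)\|\le10|Y|\,\|B\|\,e^{vt-\dist(Y,\Z^d\setminus\Lambda)} .
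\]
Combining this with the finite-volume version of \eqref{limitstab}, in which $\ell$ is arbitrary, we see that $\Phi_t^{\Lambda_n,K^n}(B)$ is a Cauchy sequence, locally uniformly in $t$. The same two estimates show that the limit does not depend on the sequences $\Lambda_n$ and $K^n$.

Approximating sequences exist. Indeed, $K^n=\sum_{j\le n}K_j$ corresponds to the finite positive measure $\chi_0(2^{-n}\omega)\nu$, and it converges to $K$ in $\Bes$. A pointwise limit of unital completely positive maps is unital, completely positive and contractive, so it extends to the quasi-local algebra. The bounds \eqref{limitcone} and \eqref{limitstab} pass to the limit.\hfill$\square$

\section{Sub-Ohmic baths and optimality}\label{sec:sharp}

Write $\theta=1/\Omega$. For the kernel \eqref{subohmic} and $c=\gamma\theta^{-s}$, we have
\begin{equation}\label{explicit}
K=k',\qquad k(t)=i\gamma(\theta+it)^{-s},\qquad k(0)=ic .
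\end{equation}
For $I=[r,t]$ of length $h$, it follows that
\[
K(I,w)=k(t-w)-k(r-w),\qquad V_{\alpha\beta}(I)=\delta_{\alpha\beta}V(h),\qquad V(h)=\int_0^hk(x)\dd x .
\]

\subsection{The upper bound}
By Lemma \ref{lem:kernel}, $\eta(h)=bh+C_s\gamma h(\theta+h)^{-s}$ is a modulus for every $T$. Thus \eqref{speed} holds as soon as
\[
\frac{2b^2}{v^2}+\frac{C_s\gamma^2}v\int_0^{1/v}(\theta+x)^{-2s}\dd x\le\varepsilon^2 .
\]
In the three cases of \eqref{kappa}, the integral is at most $v^{2s-1}/(1-2s)$, $\log(1+\Omega/v)$ and $\Omega^{2s-1}/(2s-1)$, respectively. The inequality therefore holds for $v=C_s(b+\kappa_\Omega)$, with a larger constant $C_s$. This proves Theorem \ref{thm:sharp}(a).

\subsection{The dynamics on the time scale $1/\kappa_\Omega$}

\begin{proposition}\label{pro:effective}
Fix $s\in[1/2,1)$, $\gamma>0$ and a finite system with $H_\alpha=0$. As $\Omega\to\infty$,
\[
\Phi_{t/\kappa_\Omega}(B)\to e^{itH_{\rm eff}}Be^{-itH_{\rm eff}},\qquad H_{\rm eff}=-\sum_{\alpha<\beta}[L_\alpha,L_\beta]^2,
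\]
for every $B\in\A_\Lambda$, locally uniformly in $t\ge0$.
\end{proposition}

\begin{proof}
\textit{Step 1: rescaling.} Measuring time in units of $1/\kappa_\Omega$ leads to a model of the same form \eqref{explicit}, with $(\gamma,\theta)$ replaced by $(\gamma\kappa_\Omega^{s-1},\kappa_\Omega/\Omega)$. From now on $\gamma,\theta,k,\Phi$ refer to the rescaled model. By \eqref{kappa},
\begin{equation}\label{scaling}
\gamma\to0,\qquad\theta\to0,\qquad\gamma^2\int_0^t(\theta+x)^{-2s}\dd x\to1\quad\text{for every }t>0 .
\end{equation}
Deforming the path of integration in the right half-plane, we obtain for every $t>0$
\begin{equation}\label{k2}
\int_0^tk(x)^2\dd x=i\gamma^2\int_\theta^{\theta+it}z^{-2s}\dd z=i\gamma^2\int_\theta^{\theta+t}z^{-2s}\dd z+O_t(\gamma^2)\to i .
\end{equation}
By the previous subsection, \eqref{speed} holds for the rescaled model with $v=C_s$. So Corollary \ref{cor:regularity} applies uniformly in $\Omega$. In the rest of the proof, constants may depend on $s,T,\Lambda,B$, but not on $\Omega$.

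\textit{Step 2: the derivative.} Let $B=B^*$ and $B_\alpha=[L_\alpha,B]$. The Heisenberg equation and Lemma \ref{lem:wick}, whose proof applies equally to the test function $f_\alpha(t)$, give
\[
\partial_t\Phi_t(B)=\sum_\alpha\Big(\int_0^tK(h)\,\E\,\tau_t(B_\alpha)\tau_{t-h}(L_\alpha)\dd h+ic\,\Phi_t(B_\alpha L_\alpha)\Big)+\text{adjoint}.
\]
Since $\int_0^tK=k(t)-ic$, this can be written as
\begin{equation}\label{master}
\partial_t\Phi_t(B)=\sum_\alpha\Big(k(t)\Phi_t(B_\alpha L_\alpha)-\int_0^tK(h)F_\alpha(h)\dd h\Big)+\text{adjoint},
\end{equation}
where $F_\alpha(h)=\E\,\tau_t(B_\alpha)\big(\tau_t(L_\alpha)-\tau_{t-h}(L_\alpha)\big)$.

\textit{Step 3: expansion of $F_\alpha$.} Fix $0<h\le t\le T$. Put $r=t-h$, $I=[r,t]$, $V=V(h)$ and $Q_\beta=[L_\beta,L_\alpha]$. By \eqref{weak1},
\[
F_\alpha(h)=\sum_\beta\E\,\tau_t(B_\alpha)\,\tau_r\big(iQ_\beta\phi(f_\beta(I))+VQ_\beta L_\beta-\bar VL_\beta Q_\beta\big)+O(h).
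\]
This also holds for $h>1/(2v)$, since all the expressions are uniformly bounded by \eqref{wickbound}. By Lemma \ref{lem:wick}, the contribution of $iQ_\beta\phi(f_\beta(I))$ is
\begin{multline*}
\int_0^rK(I,w)\,\E\,\tau_t(B_\alpha)\tau_r(Q_\beta)\tau_w(L_\beta)\dd w
+\int_r^t\overline{K(I,w)}\,\E\,\tau_t(B_\alpha)\tau_w(L_\beta)\tau_r(Q_\beta)\dd w\\
-\int_0^t\overline{K(I,w)}\,\E\,\tau_w(L_\beta)\tau_t(B_\alpha)\tau_r(Q_\beta)\dd w .
\end{multline*}
We replace $\tau_r$ and $\tau_w$ by $\tau_t$ everywhere. The operators concerned are supported on at most $q$ sites. By \eqref{weak2}, and since all times are bounded by $T$, each expectation in the last display changes by at most $C(h+t-w)^{1/4}$. Each expectation multiplied by $V$ or $\bar V$ changes by at most $Ch^{1/4}$. We then replace the lower limits $0$ by $-\infty$, using that $1\le t^{-1/4}(t-w)^{1/4}$ for $w<0$. By Lemma \ref{lem:kernel}, the total error is at most
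\[
C(1+t^{-1/4})\,\gamma h(\theta+h)^{1/4-s}.
\]
Since $k(x)\to0$ at infinity and $k(-x)=-\overline{k(x)}$, the remaining scalar integrals are
\[
\int_{-\infty}^rK(I,w)\dd w=-V,\qquad\int_r^t\overline{K(I,w)}\dd w=V+\bar V,\qquad\int_{-\infty}^t\overline{K(I,w)}\dd w=V .
\]
What is left, for each $\beta$, is $\Phi_t$ applied to
\[
-VB_\alpha Q_\beta L_\beta+(V+\bar V)B_\alpha L_\beta Q_\beta-VL_\beta B_\alpha Q_\beta+VB_\alpha Q_\beta L_\beta-\bar VB_\alpha L_\beta Q_\beta=V[B_\alpha,L_\beta]Q_\beta .
\]
With $N_\alpha=\sum_\beta[B_\alpha,L_\beta][L_\beta,L_\alpha]$, we have shown that
\begin{equation}\label{Falpha}
F_\alpha(h)=V(h)\Phi_t(N_\alpha)+O\Big(h+(1+t^{-1/4})\gamma h(\theta+h)^{1/4-s}\Big).
\end{equation}

\textit{Step 4: passage to the limit.} We insert \eqref{Falpha} in \eqref{master}. Since $|K(h)|\le C\gamma(\theta+h)^{-1-s}$, the error contributes at most
\[
C\gamma+C(1+t^{-1/4})\,\gamma^2\int_0^T(\theta+h)^{1/4-2s}\dd h .
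\]
This tends to zero in $L^1(0,T)$. Indeed, splitting the integral at any $h_0>0$ and using \eqref{scaling} shows that the upper limit of $\gamma^2\int_0^T(\theta+h)^{1/4-2s}\dd h$ is at most $h_0^{1/4}$. Also $k\to0$ in $L^1(0,T)$, because $|k(t)|\le\gamma t^{-s}$. The coefficient of $\Phi_t(N_\alpha)$ is
\[
-\int_0^tK(h)V(h)\dd h=\int_0^tk(h)^2\dd h-k(t)V(t).
\]
It is bounded by $C\gamma^2\int_0^T(\theta+x)^{-2s}\dd x$, and by \eqref{k2} it tends to $i$ for every $t>0$. Hence it tends to $i$ in $L^1(0,T)$.

By the Jacobi identity, $\sum_\alpha N_\alpha=-\sum_{\alpha<\beta}[Q_{\beta\alpha},B]Q_{\beta\alpha}$, where $Q_{\beta\alpha}=[L_\beta,L_\alpha]$ is skew-adjoint. It follows that
\[
i\sum_\alpha N_\alpha+\text{adjoint}=-i\sum_{\alpha<\beta}[Q_{\beta\alpha}^2,B]=i[H_{\rm eff},B]=:\mathcal LB .
\]
Self-adjoint elements span the finite-dimensional space $\A_\Lambda$. We conclude that $\partial_t\Phi_t=\Phi_t\mathcal L+\mathcal E_t$ with $\int_0^T\|\mathcal E_t\|\dd t\to0$. The claim follows from $\Phi_t-e^{t\mathcal L}=\int_0^t\mathcal E_ue^{(t-u)\mathcal L}\dd u$.
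\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
Let $P_{xy}$ exchange the spins at $x$ and $y$. On three sites, $\pi=P_{12}P_{23}$ is a cyclic permutation, so
\[
-[P_{12},P_{23}]^2=-(\pi-\pi^{-1})^2=2-\pi-\pi^{-1}.
\]
The antisymmetrizer vanishes on $(\mathbb C^2)^{\otimes3}$, that is, $1+\pi+\pi^{-1}=P_{12}+P_{23}+P_{13}$. Therefore
\[
H_{\rm eff}=\sum_{|x|<n}\big(3-P_{x-1,x}-P_{x,x+1}-P_{x-1,x+1}\big).
\]
This operator annihilates the state $|\!\downarrow\rangle$ with all spins down. It preserves the subspace with one spin up, which we identify with $\ell^2(\{-n,\dots,n\})$. Its restrictions to these subspaces are uniformly bounded. As $n\to\infty$, they converge strongly to the convolution operator on $\ell^2(\Z)$ with symbol
\[
e(p)=4(1-\cos p)+2(1-\cos2p).
\]
Let $\psi_t$ be the evolution of $\delta_0$ under this convolution operator.

Suppose that $v_\Omega/\kappa_\Omega\to\bar v<\infty$ along a sequence $\Omega\to\infty$. Let $A$ flip the spin at $0$, and let $B$ project onto the up state at $y$. We evaluate $\langle\downarrow\!|A[\Phi_{t/\kappa_\Omega}(B),A]|\!\downarrow\rangle$. Letting first $\Omega\to\infty$, by Proposition \ref{pro:effective}, and then $n\to\infty$, the assumed bound becomes
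\[
|\psi_t(y)|^2\le C_0e^{\bar vt-|y|},\qquad y\in\Z,\ t\ge0 .
\]
On the other hand, by Plancherel's identity,
\[
\sum_yy^2|\psi_t(y)|^2=\frac{t^2}{2\pi}\int_{-\pi}^{\pi}e'(p)^2\dd p=16t^2 .
\]
For any $v_1>\bar v$, we split the sum at $|y|=v_1t$ and use $\|\psi_t\|=1$. This gives $16t^2\le v_1^2t^2+o(1)$ as $t\to\infty$. Hence $\bar v\ge4$.\hfill$\square$

\begin{remark}
Theorem \ref{thm:sharp}(b) concerns the Hamiltonian \eqref{H}, whose counterterm is quadratic in the couplings. Proposition \ref{pro:effective} suggests that subtracting $\kappa_\Omega H_{\rm eff}$, and possibly terms of higher degree, could restore a bounded velocity for $s\ge1/2$. We have not proved this.
\end{remark}

\appendix
\section{Auxiliary results}

\subsection{Kernels in the Besov space}

\begin{lemma}\label{lem:besov}
Let $K\in\Bes$ be given by \eqref{stationary} with a finite signed measure $\nu$, and let $c$ be given by \eqref{counter}. For a suitable constant $C$ depending only on $\chi_0$, the function
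\[
\eta_K(h)=C\Big(h\|K_0\|_{L^1}+\sum_{j\ge1}\min(h,2^{-j})\|K_j\|_{L^1}\Big)
\]
satisfies \eqref{modulus} with $H_\alpha=0$, for every $T$. Moreover, $\int_0^1\eta_K(x)^2x^{-2}\dd x\le C'\|K\|_\Bes^2$, with $C'$ depending only on $\chi_0$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $k_j(t)=i\int\omega^{-1}\chi_j(\omega)e^{-i\omega t}\nu(\mathrm d\omega)$. Then $k_j'=K_j$ and $\sum_{j\ge1}k_j(0)=ic$. Bernstein's inequality gives $\|k_j\|_{L^1}\le C2^{-j}\|K_j\|_{L^1}$. Since $k_j$ is integrable, we also have $\|k_j\|_{L^\infty}\le\|K_j\|_{L^1}$.

Let $I=[r,t]$ have length $h$. The $j$th block contributes $k_j(t-w)-k_j(r-w)$ to $K(I,w)$, and it contributes $\int_0^hk_j$ to $V(I)$. The $L^1$ norm of the former and the absolute value of the latter are at most $\min(h\|K_j\|_{L^1},2\|k_j\|_{L^1})$. The block $j=0$ contributes at most $h\|K_0\|_{L^1}$ to each. This proves the first claim.

For $n\ge0$ we have
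\[
2^{n/2}\eta_K(2^{-n})=C\sum_{j\ge0}2^{-|n-j|/2}\,2^{-j/2}\|K_j\|_{L^1}.
\]
The second claim follows from Young's inequality for sequences, because $\int_0^1\eta_K(x)^2x^{-2}\dd x\le\sum_{n\ge0}2^n\eta_K(2^{-n})^2$.
\end{proof}

\subsection{The sub-Ohmic kernel}

\begin{lemma}\label{lem:kernel}
Let $0\le a<s<1$, and let $I=[r,t]$ have length $h$. For the kernel \eqref{explicit},
\[
h^a|V(h)|+\int_\R|K(I,w)|\,(h+|t-w|)^a\dd w\le C_{s,a}\,\gamma h(\theta+h)^{a-s}.
\]
\end{lemma}

\begin{proof}
We have $|k(x)|\le C\gamma(\theta+|x|)^{-s}$ and $|k'(x)|\le C\gamma(\theta+|x|)^{-1-s}$. The first bound gives $\int_{-3h}^{3h}|k|\le C_s\gamma h(\theta+h)^{-s}$. This controls $V(h)$ and the part of the integral where $|t-w|\le2h$. Where $x=|t-w|>2h$, the second bound gives $|K(I,w)|\le C\gamma h(\theta+x)^{-1-s}$. This region contributes at most
\[
C\gamma h\int_{2h}^\infty(\theta+x)^{a-1-s}\dd x\le C_{s,a}\,\gamma h(\theta+h)^{a-s}.\qedhere
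\]
\end{proof}

\end{document}
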